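\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathcal B}
\newcommand{\qq}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[A short proof of eigenvalue bounds for the Sinc kernel]
{A Short Proof of the Non-Asymptotic Bounds for the Spectrum of the Sinc Kernel Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonami, Jaming and Karoui gave explicit bounds for the eigenvalues of the
time- and band-limiting operator $\qq_c$ in each of the three regions of its
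spectrum. We give a short and self-contained proof of their theorem, with the
same or better constants and ranges. The hardest of the three bounds, the one
in the plunge region, is obtained by multiplying a band-limited function by a
rational function and applying the sampling theorem to the function and to the
product. As an application of this argument, we bound the number of eigenvalues
above a given level, with the constant $1/\pi^2$ of Landau and Widom.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to prove, by elementary means, explicit bounds for
the eigenvalues $\lambda_0(c)\geq\lambda_1(c)\geq\cdots$ of the operator
$$
\qq_c f(x)=\int_{-1}^1\frac{\sin c(x-y)}{\pi(x-y)}f(y)\dd y,\qquad c>0,
$$
on $L^2(-1,1)$. Its eigenfunctions are the prolate spheroidal wave functions.
Since the work of Slepian and Pollak \cite{SP}, its eigenvalues have been the
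standard measure of how well band-limited signals can be concentrated in time.
Their size depends on the position of $n$ relative to $n_c=2c/\pi$.

\smallskip
\noindent$\bullet$ In the slow evolution region, well below $n_c$, they are
very close to $1$.

\smallskip
\noindent$\bullet$ In the fast decay region, well above $n_c$, they tend to $0$
faster than any exponential.

\smallskip
\noindent$\bullet$ In the plunge region, which consists of about $\log c$
indices around $n_c$, they pass from one behaviour to the other.

\smallskip
The asymptotics in these regions are due respectively to Fuchs \cite{Fu},
Widom \cite{Wi}, and Landau and Widom \cite{LW}. Non-asymptotic estimates near
the plunge region were found by Osipov \cite{Os} and Israel \cite{Is}. The
result that we prove here treats all three regions. It is the main theorem of
Bonami, Jaming and Karoui \cite{BJK}.

\medskip
\noindent{\bf Theorem.} {\em Let $n\geq0$ be an integer.

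\smallskip
--- If $c>0$ and $n<\dfrac{2c}{2.7}$, then
\begin{equation}\label{main1}
1-\frac{7}{\sqrt c}\frac{(2c)^n}{n!}e^{-c}\leq\lambda_n(c)<1.
\end{equation}

--- If $c\geq22$ and $\dfrac{2c}{\pi}+\log c+6\leq n\leq c$, then, with $\eta=0.069$,
\begin{equation}\label{main2}
\lambda_n(c)\leq\frac12\exp\left(-\frac{\eta\left(n-\frac{2c}{\pi}\right)}{\log c+5}\right).
\end{equation}

--- If $c>0$ and $n\geq\max\left(\dfrac{ec}{2},2\right)$, then
\begin{equation}\label{main3}
\lambda_n(c)\leq\exp\left(-(2n+1)\log\frac{2(n+1)}{ec}\right).
\end{equation}
}

\medskip
The main simplification concerns \eqref{main2}. Its proof in \cite{BJK} rests
on a fine study of the prolate differential equation. Later explicit bounds of
this type rest on singular value estimates for $\qq_c-\qq_c^2$ or for its
discrete analogue. We need neither. We take a rational function $r$ that is
large on $[-1,1]$ and at most $1$ in modulus outside a slightly larger
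interval. If a band-limited function $f$ vanishes at the poles of $r$, then $rf$
has the same band. If moreover $rf$ vanishes at the sampling points inside the
larger interval, then no sample of $rf$ is larger than the corresponding sample
of $f$. Hence $\norm{rf}\leq\norm f$, and $f$ must be small on $[-1,1]$.

We also obtain \eqref{main3} by prescribing zeros, this time at the Chebyshev
nodes. This replaces the Legendre expansion and the Bessel function estimates
of \cite{BJK}. For \eqref{main1} we keep the idea of \cite{BJK}, which is to test
on Hermite functions, and only shorten the computation. The min-max,
Paley--Wiener and sampling theorems are the deepest results used in the proof.

Section 2 recalls these tools and discusses earlier work. We prove
\eqref{main3} and \eqref{main1} in Section 3, and \eqref{main2} in Section 4.
Section 5 contains an application and is not needed for the Theorem.

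\section{Mathematical Preliminaries}

\subsection{Notation and classical facts}

We write $I=[-1,1]$, $\norm{f}=\norm f_{L^2(\R)}$ and
$\widehat f(\xi)=\int_\R f(x)e^{-ix\xi}\dd x$. Let $\bb_c$ be the space of all
$f\in L^2(\R)$ such that $\widehat f$ is supported in $[-c,c]$, and let $\Pi_c$
be the orthogonal projection onto $\bb_c$. By the Paley--Wiener theorem,
$\bb_c$ consists of the entire functions that are $O(e^{c|z|})$ and square
integrable on $\R$. Parseval's identity for the Fourier series of $\widehat f$
on $[-c,c]$ gives the sampling identity
\begin{equation}\label{sampling}
\norm f^2=\frac\pi c\sum_{j\in\Z}\Big|f\Big(x_0+\frac{j\pi}{c}\Big)\Big|^2,
\qquad f\in\bb_c,\quad x_0\in\R.
\end{equation}
See \cite[Chapter 2]{Yo} for both facts.

If $J:\bb_c\to L^2(I)$ is the restriction map, then $\qq_c=JJ^*$. So the
$\lambda_n(c)$ are also the eigenvalues of the compact operator $J^*J$ on
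$\bb_c$, whose quadratic form is $\int_I|f|^2$. The min-max theorem gives the
following two rules.

\smallskip
\noindent(U) If $\int_I|f|^2\leq\mu\norm f^2$ on a subspace of $\bb_c$ of
codimension at most $n$, then $\lambda_n(c)\leq\mu$.

\smallskip
\noindent(L) If $\int_I|f|^2\geq\mu\norm f^2$ on a subspace of $\bb_c$ of
dimension $n+1$, then $\lambda_n(c)\geq\mu$.

\smallskip
\noindent An eigenvector of $J^*J$ is a non-zero entire function, so it cannot
vanish on $\R\setminus I$. Therefore $0\leq\lambda_n(c)<1$, which is the upper
bound in \eqref{main1}.

Finally, we use Stirling's inequalities
\begin{equation}\label{stirling}
\sqrt{2\pi m}\,(m/e)^m\leq m!\leq e\sqrt m\,(m/e)^m,\qquad m\geq1.
\end{equation}

\subsection{Previous estimates on $\lambda_n(c)$ and their proofs}

No result of this subsection enters our proofs. For $0<\eps<1/2$, let
$\Lambda_\eps=\{n\geq0:\lambda_n(c)\geq\eps\}$. Landau and Widom \cite{LW}
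proved that, for fixed $\eps$ and $c\to\infty$,
\begin{equation}\label{LW}
|\Lambda_\eps|=\frac{2c}{\pi}+\frac1{\pi^2}\log\Big(\frac{1-\eps}{\eps}\Big)\log c+o(\log c).
\end{equation}
This explains the denominator $\log c$ in \eqref{main2}. In \cite{BJK}, that
inequality is derived by integrating the identity
$\partial_c\log\lambda_n(c)=2\psi_{n,c}(1)^2/c$, where $\psi_{n,c}$ is the
normalized eigenfunction. The required bounds for $\psi_{n,c}(1)$ and for the
eigenvalues of the prolate differential operator involve elliptic integrals.
They come from earlier papers of Bonami and Karoui, see \cite{BK} and its
references.

Karnik, Romberg and Davenport \cite{KRD} then showed that
\begin{equation}\label{KRD}
\big|\{n:\eps<\lambda_n(c)<1-\eps\}\big|\leq
\frac2{\pi^2}\log\Big(\frac{100c}{\pi}+25\Big)\log\Big(\frac5{\eps(1-\eps)}\Big)+7,
\end{equation}
which leads to a much better rate than \eqref{main2}. They first treat the
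discrete prolate matrix, using displacement structure, the bounds of Beckermann
and Townsend \cite{BT} on Zolotarev numbers, and an approximation of the sinc
function. They then transfer the result to $\qq_c$. To deduce bounds on
individual eigenvalues, one also has to know where the spectrum crosses $1/2$.
Kulikov and Dam Larsen \cite{KDL}, for more general sets, and Azimifard
\cite{Az}, with explicit constants, count the same eigenvalues in another way.
They cut a factor of $\qq_c-\qq_c^2$ into dyadic pieces and add up Schatten
quasi-norms. Below $n_c$, Kulikov \cite{Ku1,Ku2} has extended the exponential
bound in \eqref{main1} towards the plunge region, with unspecified constants.

Several ingredients of our argument have a history. Combining the min-max
theorem with linear conditions on a sampling grid is the method by which Landau
\cite{La1,La2} located the plunge region. Melkman \cite{Me} studied
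interpolation at well chosen points in connection with the $n$-widths of time-
and band-limited functions. Kulikov \cite{Ku2} prescribes zeros and applies
Jensen's formula to bound $\lambda_n(c)$ from above. His argument loses powers
of $c$, and so applies at distance at least of order $\log^2c$ from $n_c$.
Rational functions that are large on one interval and small on another are the
tool of \cite{BT,KRD}. The product \eqref{rho} below is of the kind introduced
by Newman \cite{Ne}. The step that is new, to our knowledge, is Lemma
\ref{key}, where the rational function acts directly on $\bb_c$.

\section{The min-max technique away from the plunge region}

We begin with the fast decay region. Since $8e/\pi^2<3$, the following theorem
contains \eqref{main3}.

\begin{theorem}\label{fast}
For every $c>0$ and every integer $n\geq1$,
$$
\lambda_n(c)\leq\frac{8e}{\pi^2(2n+1)}\left(\frac{ec}{2(n+1)}\right)^{2n+1}.
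$$
\end{theorem}

\begin{proof}
Let $t_1,\dots,t_n$ be the zeros of the Chebyshev polynomial of degree $n$, so
that $\prod_j|x-t_j|\leq2^{1-n}$ on $I$. Let $f\in\bb_c$ vanish at these $n$
points. The remainder formula of Lagrange interpolation, applied to
$\operatorname{Re}(e^{i\theta}f)$ for each real $\theta$, gives
$|f|\leq2^{1-n}\|f^{(n)}\|_\infty/n!$ on $I$. By Fourier inversion and the
Cauchy--Schwarz inequality,
$$
\|f^{(n)}\|_\infty^2\leq\frac{\norm f^2}{2\pi}\int_{-c}^c\xi^{2n}\dd\xi
=\frac{c^{2n+1}}{\pi(2n+1)}\norm f^2.
$$
Hence (U) gives
$$
\lambda_n(c)\leq\frac{16\,(c/2)^{2n+1}}{\pi(2n+1)\,(n!)^2}.
$$
It remains to insert
$(n!)^2\geq\frac{2\pi}{e}\big(\frac{n+1}{e}\big)^{2n+1}$, which is
\eqref{stirling} with $m=n+1$.
\end{proof}

We turn to the slow evolution region. Since $2c/2.7<c$, the next theorem
completes the proof of \eqref{main1}.

\begin{theorem}\label{slow}
For every $c>0$ and every integer $0\leq n\leq c$,
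$$
\lambda_n(c)\geq1-7A,\qquad\text{where}\quad A=\frac{(2c)^ne^{-c}}{\sqrt c\;n!}.
$$
\end{theorem}

\begin{proof}
Suppose first that $n>c/2$, so that $t=c/n\in[1,2]$. By \eqref{stirling} and
the inequalities $4/e>e^{1/e}\geq n^{1/n}$,
$$
A\geq\frac{(2te^{1-t})^n}{en\sqrt t}\geq\frac{(4/e)^n}{en\sqrt2}\geq\frac1{e\sqrt2}>\frac17,
$$
and there is nothing to prove. So we may assume that $n\leq c/2$ and $A<1/7$.

The Hermite polynomials satisfy $H_0=1$, $H_1=2x$ and
$H_{k+1}=2xH_k-2kH_{k-1}$. For $x\geq\sqrt c\geq\sqrt{2n}$, induction gives
$x\leq H_k(x)/H_{k-1}(x)\leq2x$ for $1\leq k\leq n$. By parity,
$|H_k(x)|\leq|2x|^k$ for $|x|\geq\sqrt c$ and $k\leq n$. So the orthonormal
Hermite functions $\ffi_k=(\sqrt\pi\,2^kk!)^{-1/2}H_ke^{-x^2/2}$, $k\le n$,
satisfy
$$
\int_{|x|>\sqrt c}\ffi_k^2\dd x
\leq\frac1{\sqrt{\pi c}}\int_c^\infty\frac{(2u)^k}{k!}e^{-u}\dd u
\leq\frac2{\sqrt{\pi c}}\frac{(2c)^k}{k!}e^{-c}.
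$$
Here we put $u=x^2$ and used that $u^ke^{-u/2}$ decreases for $u\geq c$.
Passing from $k$ to $k-1$ multiplies the right-hand side by $k/(2c)\leq1/4$.
Therefore
\begin{equation}\label{tails}
\sum_{k=0}^n\int_{|x|>\sqrt c}\ffi_k^2\dd x\leq\delta:=\frac{8A}{3\sqrt\pi}<\frac{7A}{4}.
\end{equation}

Let $V$ be the span of the orthonormal functions $c^{1/4}\ffi_k(\sqrt c\,x)$,
$0\leq k\leq n$. Take $F\in V$ with $\norm F=1$, and put $f=\Pi_cF$ and
$s=\norm f\leq1$. Since $\widehat{\ffi_k}=\sqrt{2\pi}\,(-i)^k\ffi_k$, the
Cauchy--Schwarz inequality and \eqref{tails} give both
$$
\int_{\R\setminus I}|F|^2\leq\delta
\qquad\text{and}\qquad
1-s^2=\frac1{2\pi}\int_{|\xi|>c}|\widehat F|^2\leq\delta.
$$
As $\delta<1$, we have $f\neq0$, so $\Pi_cV$ has dimension $n+1$. From
$\langle f,F\rangle=s^2$ we get $\norm{f-s^2F}^2=s^2(1-s^2)\leq s^2\delta$.
Hence
$$
\norm f_{L^2(\R\setminus I)}\leq\norm{f-s^2F}+s^2\norm F_{L^2(\R\setminus I)}
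\leq2\sqrt\delta\,\norm f.
$$
Rule (L), applied to $\Pi_cV$, gives $\lambda_n(c)\geq1-4\delta\geq1-7A$.
\end{proof}

\begin{remark}
The test space $\Pi_cV$ and the bound $|H_k(x)|\leq|2x|^k$ are taken from
\cite{BJK}, where the argument is written for $n\leq c/2.7$. It was observed in
\cite{KRD} that the lower bound in \eqref{main1} is negative in the upper part
of its range.
\end{remark}

\section{The decay rate of the spectrum in the plunge region}

In this section and the next, we fix $c>0$ and set
$$
N=\Big\lceil\frac{2c}\pi\Big\rceil,\qquad
a=\frac{\pi(N+1)}{2c}\geq1+\frac\pi{2c},\qquad
K=\Big\lceil\log_3\Big(1+\frac{4c}\pi\Big)\Big\rceil.
$$

\begin{theorem}\label{plunge}
For every $c>0$ and every integer $p\geq0$,
\begin{equation}\label{geometric}
\lambda_{N+pK}(c)\leq4^{-p}.
\end{equation}
In particular, if $c\geq1$ and $n\geq\frac{2c}\pi+\log c+2$, then
\begin{equation}\label{exponential}
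\lambda_n(c)\leq\frac12\exp\left(-\frac{n-\frac{2c}\pi}{3(\log c+2)}\right).
\end{equation}
\end{theorem}

\begin{remark}
Since $1/3>0.069$, inequality \eqref{exponential} contains \eqref{main2}. The
condition $n\leq c$ is not needed, and $c\geq22$ is relaxed to $c\geq1$.
\end{remark}

The proof rests on the following lemma.

\begin{lemma}\label{key}
Let $M>0$, and let $r$ be a rational function of degree at most $m$ such that
$$
|r(x)|\leq1\quad\text{for }x\in\R\setminus(-a,a),\qquad
|r(x)|\geq M\quad\text{for }x\in I,
$$
poles in $I$ being allowed. Then $\lambda_{N+m}(c)\leq M^{-2}$.
\end{lemma}

\begin{proof}
Let $x_j=-a+j\pi/c$ for $j\in\Z$. Since $x_{N+1}=a$, the points of this grid
that lie in $(-a,a)$ are $x_1,\dots,x_N$.

We require $f\in\bb_c$ to vanish at the poles of $r$, with multiplicity. These
are at most $m$ linear conditions, and they make $g=rf$ entire. As $r$ is
bounded near infinity, the Paley--Wiener theorem shows that $g\in\bb_c$. We
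also require that $g(x_1)=\dots=g(x_N)=0$, which gives $N$ more linear
conditions on $f$. Applying \eqref{sampling} first to $g$ and then to $f$, we
obtain
$$
M^2\int_I|f|^2\leq\norm g^2=\frac\pi c\sum_{|x_j|\geq a}|r(x_j)f(x_j)|^2
\leq\frac\pi c\sum_{j\in\Z}|f(x_j)|^2=\norm f^2.
$$
The lemma follows from (U).
\end{proof}

\begin{proof}[Proof of Theorem \ref{plunge}]
The map $u(x)=\frac{a+x}{a-x}$ sends $\R\setminus(-a,a)$ into
$(-\infty,0]\cup\{\infty\}$. It sends $I$ onto $[1/R,R]$, where
\begin{equation}\label{R}
R=\frac{a+1}{a-1}\leq1+\frac{4c}\pi\leq3^K.
\end{equation}
Consider the rational function of degree $K$
\begin{equation}\label{rho}
\rho(x)=\prod_{j=1}^K\frac{u(x)+u_j}{u(x)-u_j},\qquad u_j=3^{2j-K-1}.
\end{equation}
On $\R\setminus(-a,a)$, every factor has modulus at most $1$. For $x\in I$ we
have $u(x)>0$, so every factor has modulus at least $1$. Moreover, the
intervals $[u_j/3,3u_j]$ cover $[3^{-K},3^K]$. Thus $u(x)$ lies in one of them,
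and the corresponding factor has modulus at least $2$. Lemma \ref{key}, with
$r=\rho^p$ and $M=2^p$, now gives \eqref{geometric}.

If $c\geq1$, then $1+4c/\pi\leq3c$, so $K\leq\log c+2$. Let
$s=(n-\frac{2c}\pi)/(\log c+2)\geq1$ and $p=\lfloor s\rfloor$. The integer
$n-pK$ is at least $2c/\pi$, hence at least $N$. Since $p\geq1$ and
$p\geq s/2$, we conclude that
$$
\lambda_n(c)\leq\lambda_{N+pK}(c)\leq4^{-p}\leq\tfrac12\,2^{-s/2}\leq\tfrac12\,e^{-s/3}.
$$
This is \eqref{exponential}.
\end{proof}

All three parts of the Theorem are now proved.

\section{An application: counting the eigenvalues above a given level}

We chose \eqref{rho} for its simplicity. With the best rational function,
Lemma \ref{key} gives the constant of \eqref{LW}. The Zolotarev numbers of two
disjoint closed sets $E$ and $F$ are
$$
Z_m(E,F)=\inf_{\deg r\leq m}\frac{\sup_E|r|}{\inf_F|r|}.
$$
For disjoint real intervals $E=[\alpha_1,\alpha_2]$ and $F=[\beta_1,\beta_2]$,
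Beckermann and Townsend \cite{BT} (see also \cite[Appendix A]{KRD}) proved that
\begin{equation}\label{zolotarev}
Z_m(E,F)\leq4\exp\Big(-\frac{\pi^2m}{\log(16\gamma)}\Big),\qquad
\gamma=\frac{(\beta_1-\alpha_1)(\beta_2-\alpha_2)}{(\beta_2-\alpha_1)(\beta_1-\alpha_2)}.
\end{equation}
Both $Z_m$ and $\gamma$ are invariant under real M\"obius maps, so
\eqref{zolotarev} also holds for disjoint closed arcs of $\R\cup\{\infty\}$.

\begin{proposition}
For every $c>0$ and every integer $m\geq0$,
$$
\lambda_{N+m}(c)\leq16\exp\left(-\frac{\pi^2m}{\log(4+16c/\pi)}\right).
$$
Consequently, for $0<\eps<1/2$,
\begin{equation}\label{count}
|\Lambda_\eps|\leq\frac{2c}\pi+2+\frac1{\pi^2}\log\Big(4+\frac{16c}\pi\Big)\log\frac{16}\eps.
\end{equation}
\end{proposition}

\begin{proof}
Let $E=(\R\cup\{\infty\})\setminus(-a,a)$ and $F=I$. Normalizing $r$ by
$\sup_E|r|=1$, we see from Lemma \ref{key} that
$\lambda_{N+m}(c)\leq Z_m(E,F)^2$. The map $u$ sends $E$ and $F$ onto
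$[-\infty,0]$ and $[1/R,R]$, so $\gamma=R^2$. The first inequality now follows
from \eqref{zolotarev} and \eqref{R}. It shows that every $n\in\Lambda_\eps$
satisfies $n\leq N+\pi^{-2}\log(4+16c/\pi)\log(16/\eps)$. Since
$N<2c/\pi+1$, this gives \eqref{count}.
\end{proof}

\begin{remark}
Letting first $c\to\infty$ and then $\eps\to0$ in \eqref{LW} shows that the
constant $1/\pi^2$ in \eqref{count} cannot be lowered. The two-sided count
\eqref{KRD}, used directly to bound $|\Lambda_\eps|$, gives $2/\pi^2$.
\end{remark}

\end{document}
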